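\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newenvironment{proof}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Coisotropic deformations of affine algebras:\\
conservation laws, rigidity and tau functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Konopelchenko and Magri reduced the coisotropic deformations of the polynomials
in one variable to algebraic equations and linear conservation laws, and asked
which other algebras behave in this way. We prove that the reduction holds for
every filtered domain whose graded algebra is reduced and finitely generated,
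in any dimension and with any singularities. We use it to find the normal
algebras of this class that carry a hierarchy as rich as dispersionless KP.
In dimension at least two all formal deformations are trivial. For a nonspecial
curve, of any genus and with any number of punctures, they are unobstructed and
have infinitely many parameters at each order. For a special curve they have
finitely many parameters at each order, bounded by the number of common zeros
of certain quadratic differentials. In particular the smooth $(n,s)$-curves with
$n\geq3$ are rigid. Every deformation of a smooth curve has a tau function.
\end{abstract}

\section{Introduction.}

Our aim is to find out which commutative algebras give rise to a dispersionless
hierarchy through the coisotropic deformations of Konopelchenko and Magri
\cite{KM1}.

We consider algebras $A\neq\C$ over $\C$ with an exhaustive filtration
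$\C=F_0A\subset F_1A\subset\cdots$, such that
$F_mA\cdot F_nA\subset F_{m+n}A$. The least $n$ with $a\in F_nA$ is the
\textit{degree} of $a\neq0$. We assume throughout that
\begin{quote}
(H)\quad $A$ is a domain, and $\gr A=\bigoplus_nF_nA/F_{n-1}A$ is finitely
generated and has no nonzero nilpotents.
\end{quote}
The Krull dimension of $A$ is denoted by $d$. Polynomial rings satisfy (H), and
so do the rings of meromorphic functions on a compact Riemann surface with poles
at given punctures, filtered by the highest order of a pole. In fact every normal
affine variety has such a filtration. Take a normal projective closure whose
boundary is the support of an effective ample Cartier divisor $\sum m_sY_s$, and
let $\deg a$ be the maximum over $s$ of the order of the pole along $Y_s$
multiplied by $\prod_{t\neq s}m_t$.

Choose a basis $e_0=1,e_1,e_2,\ldots$, of degrees
$0=w_0<w_1\leq w_2\leq\cdots$, such that the $e_j$ with $w_j\leq n$ span $F_nA$.
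To each $e_j$ corresponds a pair of canonical variables $(x_j,p_j)$, and we write
$\partial_j=\partial/\partial x_j$. Let $R$ be the ring of all formal power series
in $x_1,x_2,\ldots$. Functions $C_{ij}^l=C_{ji}^l\in R$ define the Hamiltonians
$f_{ij}=-p_ip_j+\sum_lC_{ij}^lp_l$. The \textit{central system} of \cite{KM1}
consists of the associativity conditions
\begin{equation}\label{ass}
\mathcal{A}_{ijm}^s:=\sum_l\left(C_{ij}^lC_{lm}^s-C_{mj}^lC_{li}^s\right)=0
\end{equation}
and the coisotropy conditions
\begin{equation}\label{cois}
[C,C]_{ijlm}^s:=\sum_t\left(C_{lm}^t\partial_tC_{ij}^s
-C_{tm}^s\partial_lC_{ij}^t-C_{tl}^s\partial_mC_{ij}^t\right)
-(ij\leftrightarrow lm)=0 .
\end{equation}
The latter say that the $f_{ij}$ generate an ideal closed under the Poisson bracket.

\begin{Definition}
A coisotropic deformation of $A$ is a solution of (\ref{ass}) and (\ref{cois})
which reduces to the structure constants of $A$ at $x=0$, and which satisfies
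$C_{0j}^l=\delta_j^l$ and $C_{ij}^l=0$ for $w_l>w_i+w_j$.
\end{Definition}

For $A=\C[z]$ and the structure constants
$C_{ij}^l=\delta_{i+j}^l+H_{i-l}^j+H_{j-l}^i$, it is proved in \cite{KM1} that the
central system amounts to quadratic equations for the $H_m^j$ together with the
conservation laws $\partial_iH_m^j=\partial_jH_m^i$. A tau function follows, and
the quadratic equations become the Hirota equations of the dispersionless KP (dKP)
hierarchy. That paper also obtains Whitham equations of genus zero by gluing, and
it ends by asking for which algebras the reduction to conservation laws takes place.

Further hierarchies of genus zero were treated in \cite{KM2}. Konopelchenko and
Ortenzi studied deformations of varieties with finitely many Hamiltonians
\cite{KO1}, subalgebras in the Birkhoff strata of the Sato Grassmannian \cite{KO2},
and hyperelliptic curves \cite{KO3}, the last in connection with \cite{KK}. The
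work closest to ours is \cite{KO4}. It relates the dKP case to Harrison cohomology,
writes the lowest coisotropy equations in genus one and two, and leaves the general
strata open. Hertling, Manin and Teleman \cite{HMT} identified coisotropy with the
defining identity of an $F$-manifold. In every genus, a generating function and a
tau function belong to Krichever's theory of the Whitham hierarchy \cite{Kr}.
There the curves and the Abelian integrals are given, whereas here the only data
are structure constants. We know of no earlier solution of the central system for
a general class of algebras.

The paper answers the question of \cite{KM1} for all algebras satisfying (H). It
then shows that \textit{among the normal ones, exactly the rings of nonspecial
curves have deformations with infinitely many parameters at a given order}. The
argument is arranged as follows.
\begin{itemize}
\item Sec.2 introduces the ring that replaces the Laurent series of the dKP theory.
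\item Sec.3 proves that every solution of the central system has a unique
potential with values in this ring (Theorem 1).
\item Sec.4 uses the symmetry group to bring the central system to the form of
algebraic equations and conservation laws.
\item Sec.5 proves that normal algebras and Cohen--Macaulay algebras of dimension
$d\geq2$ have only trivial deformations (Theorem 2).
\item Sec.6 treats smooth curves. It parametrizes all deformations in the
nonspecial case and bounds them in the special case (Theorem 3).
\item Sec.7 constructs the tau function for every smooth curve (Theorem 4).
\end{itemize}
Some open points are listed at the end. Two Appendices contain the commutative
algebra and the solution of the linearized central system.

\section{Expansions at infinity.}

In the dKP theory the coefficients $H_m^j$ are collected in the series
$P_j=z^j+\sum_{m\geq1}H_m^jz^{-m}$ (see \cite{TT,KO2}). The conservation laws say
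that $P_j=\partial_jS$ for a single series $S$. The quadratic equations say that
$P_iP_j=\sum_lC_{ij}^lP_l$. The ring $\C((z^{-1}))$ in which this takes place is
the completion of $\C(z)$ with respect to the degree.

The same completion exists under (H). Let $K$ be the field of fractions of $A$.
Appendix A establishes the following facts.
\begin{itemize}
\item There are $u_1,\ldots,u_d\in A$, of a common degree $\nu>0$, such that $A$
is finite over the polynomial ring $B=\C[u_1,\ldots,u_d]$, and the degree on $B$
is $\nu$ times the usual one.
\item The degree extends to $K$. Let $L$ be the field of fractions of $B$. Its
completion $\hL$ consists of the series $\sum_{n\leq n_0}y_n$, where $y_n$ is a
homogeneous rational function of $u$ of usual degree $n$. The completion of $K$
is $\hK=\hL\otimes_LK$.
\item For $y,y'\in\hK$ and $b\in\hL$ one has $\deg yy'\leq\deg y+\deg y'$,
$\deg y^n=n\deg y$ and $\deg by=\deg b+\deg y$.
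\end{itemize}
We denote by $F_n\hK$ the set of elements of degree at most $n$.

For a vector space $M$, let $M[[x]]$ be the space of all formal series in
$x_0,x_1,\ldots$ with coefficients in $M$. The word \textit{order} refers to $x$,
and $O(x^k)$ is a series with no terms of order less than $k$. A series has degree
at most $n$ if all its coefficients do.

\begin{Definition}
A series $S\in\hK[[x]]$ is admissible if
\[
S=\sum_{j\geq0}x_je_j+(\mbox{terms of order}\geq2\mbox{ not containing }x_0),
\qquad \deg\partial_jS\leq w_j .
\]
It is a potential of the functions $C_{ij}^l\in R$ if, moreover, the derivatives
$P_j=\partial_jS$ satisfy
\begin{equation}\label{table}
P_iP_j=\sum_{w_l\leq w_i+w_j}C_{ij}^lP_l .
\end{equation}
\end{Definition}

For $a=\sum a^je_j$ put $\partial_a=\sum a^j\partial_j$. A homogeneous series $\Phi$
of order $k+1$ is identified with the symmetric form
$\Phi(a_0,\ldots,a_k)=\partial_{a_0}\cdots\partial_{a_k}\Phi$ on $A$. When $M$ is
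an $A$-module we also set $\partial_{c\otimes a}=c\,\partial_a$ and
\[
\langle a,b\rangle=1\otimes ab-a\otimes b-b\otimes a,\qquad
\partial_{\langle a,b\rangle}=\partial_{ab}-a\partial_b-b\partial_a .
\]
Thus $\partial_{\langle a,b\rangle}\Phi=0$ for all $a,b$ if and only if $\Phi$ is a
\textit{multiderivation}, that is, a derivation in each argument.

\section{The potential of the central system.}

Let $S$ be admissible. Let $C_{ij}^l$ be symmetric and satisfy the conditions of
Definition 1, except possibly (\ref{ass}) and (\ref{cois}). Introduce the defect of
(\ref{table}) and a family of vector fields:
\[
E_{ij}=P_iP_j-\sum_lC_{ij}^lP_l,\qquad
V_{ij}=\sum_lC_{ij}^l\partial_l-P_i\partial_j-P_j\partial_i .
\]
Two identities relate the defect to the central system. Expanding $P_iP_jP_m$ in
two ways gives
\begin{equation}\label{id1}
P_mE_{ij}+\sum_lC_{ij}^lE_{lm}-(i\leftrightarrow m)=-\sum_s\mathcal{A}_{ijm}^sP_s .
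\end{equation}
Next, if $S''$ is the Hessian of $S$, then
\[
V_{lm}E_{ij}=-S''(V_{lm},V_{ij})-\sum_s(V_{lm}C_{ij}^s)P_s .
\]
The Hessian drops out on antisymmetrizing. Replacing each remaining product
$P_lP_s$ by $\sum_tC_{ls}^tP_t+E_{ls}$, we obtain
\begin{equation}\label{id2}
V_{ij}E_{lm}-V_{lm}E_{ij}=\sum_s[C,C]_{ijlm}^sP_s
+(\mbox{an $R$-linear combination of the }E\mbox{'s}).
\end{equation}
Since $P_s=e_s+O(x)$, a finite sum $\sum c_sP_s$ with $c_s\in R$ is $O(x^k)$ only
if every $c_s$ is $O(x^k)$. In that case its part of order $k$ lies in $A[[x]]$.

Suppose that $E=O(x^k)$ with $k\geq1$, and let $\mu(e_i,e_j)$ be the part of
$E_{ij}$ of order $k$. Then $\mu$ is a symmetric bilinear map on $A$, and
$\mu(1,a)=0$. At $x=0$ the field $V_{ij}$ is $\partial_{\langle e_i,e_j\rangle}$.
If $C$ solves the central system, the part of order $k$ of (\ref{id1}) and the part
of order $k-1$ of (\ref{id2}) therefore give
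\begin{align}
c\,\mu(a,b)+\mu(ab,c)&=a\,\mu(c,b)+\mu(cb,a),\label{lin1}\\
\partial_{\langle a,b\rangle}\,\mu(c,c')&=\partial_{\langle c,c'\rangle}\,\mu(a,b).
\label{lin2}
\end{align}
Adding to $S$ a term $\Phi$ of order $k+1$ replaces $\mu(a,b)$ by
$\mu(a,b)-\partial_{\langle a,b\rangle}\Phi$. So we have to solve
\begin{equation}\label{homological}
\partial_{\langle a,b\rangle}\Phi=\mu(a,b)\qquad\mbox{for all }a,b\in A .
\end{equation}
The following lemma is proved in Appendix B.

\begin{Lemma}\label{linear}
Let $M$ be an $A$-module and $k\geq1$. Let $\mu:A\times A\to M[[x]]$ be symmetric,
bilinear and homogeneous of order $k$. Assume $\mu(1,a)=0$, (\ref{lin1}) and
(\ref{lin2}).

(a) If $M$ is a $K$-vector space, or if $A$ is smooth, then (\ref{homological}) has
a solution of order $k+1$. No solution contains $x_0$.

(b) If $M=\hK$ and $\deg\mu(a,b)\leq\deg a+\deg b$, then exactly one solution of
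order $k+1$ satisfies $\deg\partial_a\Phi\leq\deg a$ for all $a$.
\end{Lemma}

\begin{Theorem}
Every coisotropic deformation of $A$ has exactly one potential. Conversely,
functions $C_{ij}^l$ which have a potential form a coisotropic deformation of $A$.
\end{Theorem}

\begin{proof}
Let $C$ be a deformation. For $S=\sum x_je_j$ one has $E=O(x)$. Suppose that an
admissible $S$ has been found with $E=O(x^k)$. Admissibility and the vanishing of
$C_{ij}^l$ for $w_l>w_i+w_j$ give $\deg E_{ij}\leq w_i+w_j$. Lemma \ref{linear}(b)
then yields $\Phi$ of order $k+1$ such that $S+\Phi$ is admissible and has defect
$O(x^{k+1})$. The limit of this process is a potential.

If two potentials of $C$ agree up to order $k$, their difference at order $k+1$
solves (\ref{homological}) with $\mu=0$ and obeys the degree bound. It vanishes by
Lemma \ref{linear}(b).

Conversely, assume (\ref{table}). The $P_l$ are independent over $R$, and $P_0=1$.
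So $C$ is symmetric, $C_{0j}^l=\delta_j^l$, and $C(0)$ is the table of $A$.
Identities (\ref{id1}) and (\ref{id2}) with $E=0$ give (\ref{ass}) and (\ref{cois}).
\end{proof}

Some hypothesis on $A$ is needed in such a statement. The two-dimensional algebras
$p^2=x_1$ form a coisotropic deformation of $\C[p]/(p^2)$, but $x_1$ is not the
square of a power series in $x_1$ over any nonzero commutative $\C$-algebra in which
the leading coefficient is to satisfy $p^2=0$: the equations $p^2=0$ and $2pp'=1$
for the first two coefficients are incompatible.

\section{The symmetry group and the conservation laws.}

Let $\mathcal{G}$ be the set of admissible series $\gamma=\sum_l\gamma_l(x)e_l$ with
coefficients in $A$. We regard $\gamma$ as the change of variables
$x_l'=\gamma_l(x)$. Admissibility means that $\partial_j\gamma_l=0$ for $w_l>w_j$.
Hence $\gamma$ preserves each of the finite-dimensional subspaces
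$\{x_l=0\mbox{ for }w_l>n\}$, and is invertible on it. It follows that substitution
of $\gamma$ in any series is well defined, and that $\mathcal{G}$ is a group.

If $S'$ is a potential, so is $S=S'\circ\gamma$, because
$P_j=\sum_l(\partial_j\gamma_l)\,P_l'\circ\gamma$. The two deformations are related
by the canonical transformation
\[
x_l'=\gamma_l(x),\qquad p_j=\sum_l(\partial_j\gamma_l)\,p_l' .
\]
We call them \textit{equivalent}. A deformation is \textit{trivial} if it is
equivalent to the constant one, that is, if its potential lies in $A[[x]]$. The
algebra is \textit{rigid} if all its deformations are trivial. The elements with
$\gamma_0=x_0+\phi$ and $\gamma_l=x_l$ for $l>0$ form the Abelian symmetry group of
\cite{KM1}, which contains the Miura transformation. The remaining freedom is a
triangular change of the times.

Choose a complement $A_-$ of $A$ in $\hK$ such that the projection $\pi:\hK\to A$
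does not raise degrees. It is enough to add to $F_{-1}\hK$ lifts of complements of
$\gr_nA$ in $\gr_n\hK$, for $n\geq0$. Call $S$ \textit{normalized} if
\[
S=\sum_jx_je_j+\sigma,\qquad\sigma\in A_-[[x]] .
\]
For any potential $S$, the series $\pi S$ belongs to $\mathcal{G}$, and
$\pi(S\circ\gamma)=(\pi S)\circ\gamma$. So $S\circ\gamma$ is normalized for exactly
one $\gamma$, the inverse of $\pi S$. Thus \textit{the equivalence classes of
deformations correspond bijectively to the normalized potentials}.

Put $H_j=\partial_j\sigma$. Applying $\pi$ to (\ref{table}) expresses the structure
constants through the $H_j$:
\begin{equation}\label{CH}
\sum_lC_{ij}^le_l=\pi\big((e_i+H_i)(e_j+H_j)\big).
\end{equation}
By Theorem 1 the central system, taken modulo $\mathcal{G}$, is equivalent to the
algebraic equations
\begin{equation}\label{algebraic}
(1-\pi)\big((e_i+H_i)(e_j+H_j)\big)=\sum_lC_{ij}^lH_l
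\end{equation}
and the conservation laws
\begin{equation}\label{conservation}
\partial_iH_j=\partial_jH_i .
\end{equation}
The unknowns $H_j$ take values in $A_-\cap F_{w_j}\hK$ and vanish at $x=0$, and
$H_0=0$. For $A=\C[z]$, $e_j=z^j$ and $A_-=z^{-1}\C[[z^{-1}]]$, formulas
(\ref{CH})--(\ref{conservation}) are the structure constants, the quadratic
equations and the conservation laws of \cite{KM1}.

To count solutions, let $T_k$, for $k\geq1$, be the space of symmetric
multiderivations
\[
\beta:A^{k+1}\to\hK/A
\]
such that every value $\beta(a_0,\ldots,a_k)$ has a representative of degree at
most $\deg a_0$.

\begin{Lemma}\label{difference}
If two normalized potentials agree up to order $k$, their difference $\Phi$ at
order $k+1$ defines an element of $T_k$, and this element determines $\Phi$. In
particular $A$ is rigid if all $T_k$ vanish.
\end{Lemma}

\begin{proof}
By (\ref{CH}) the structure constants agree up to order $k-1$. Subtracting the two
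equations (\ref{table}) at order $k$ gives
$\partial_{\langle a,b\rangle}\Phi\in A[[x]]$. So $\Phi$ is a multiderivation modulo
$A$, and the degree bound follows from admissibility. The values of $\Phi$ lie in
$A_-\cong\hK/A$. For the last assertion compare with the potential $\sum x_je_j$.
\end{proof}

Thus $T_k$ contains all the freedom in the terms of order $k$ of a normalized
deformation, once the lower terms are fixed.

\section{Rigidity in higher dimension.}

One might try to build a dKP hierarchy in two or more momenta, with one polynomial
Hamiltonian for each monomial. This section shows that the attempt produces only
changes of variables, and that the same is true on every normal variety.

The reason is a phenomenon of Hartogs type. The next lemma is an elementary
relative of the extension theorems for formal functions of Hironaka and Matsumura
\cite{HM}. Conditions of Cohen--Macaulay type are also familiar in the theory of
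commuting partial differential operators \cite{KOZ}.

\begin{Lemma}\label{hartogs}
Let $d\geq2$ and $y\in\hK$. If $yA\subset A+F_m\hK$ for some $m$, then $y\in K$ and
$(yA+A)/A$ is finite-dimensional.
\end{Lemma}

\begin{proof}
First let $v=\sum v_n\in\hL$ satisfy $vB\subset B+F_{m'}\hL$ for some $m'$. For
fixed $n$ and large $r$, the homogeneous components $v_nu_1^r$ of $vu_1^r$ and
$v_nu_2^r$ of $vu_2^r$ have degree greater than $m'$. They are therefore
polynomials. By unique factorization $v_n$ is a polynomial. Hence $v\in B$.

The trace $\Tr:\hK\to\hL$ raises degrees by a bounded amount (Appendix A). It maps
$A$ into $B$, since $A$ is integral over the normal ring $B$. For $a\in A$ the
element $v=\Tr(ya)$ thus satisfies the hypothesis of the previous paragraph. We
conclude that $yA$ lies in
\[
A^\dagger=\{y'\in\hK:\ \Tr(y'A)\subset B\}.
\]
Take a basis of $K$ over $L$ contained in $A$. The trace form is nondegenerate, and
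$A^\dagger$ lies in the $B$-span of the dual basis. So $A^\dagger\subset K$, and
$bA^\dagger\subset A$ for some nonzero $b\in B$. Multiplication by $b$ embeds
$A^\dagger\cap F_m\hK$ in $F_{m+\deg b}A$, which is finite-dimensional. Finally
$A\subset A^\dagger$, whence $yA\subset A+(A^\dagger\cap F_m\hK)$.
\end{proof}

\begin{Theorem}
If $A$ has depth at least two at every maximal ideal, then $A$ is rigid. This holds
in particular if $d\geq2$ and $A$ is normal or Cohen--Macaulay.
\end{Theorem}

\begin{proof}
The hypothesis implies $d\geq2$. Let $\beta\in T_k$, and keep its last $k-1$
arguments fixed and unwritten. Symmetry and the Leibniz rule give
\begin{equation}\label{christoffel}
2a\,\beta(b,c)=\beta(ab,c)+\beta(ac,b)-\beta(a,bc).
\end{equation}
By symmetry, the degree bound defining $T_k$ may be applied to the second argument.
Each term on the right then has a representative of degree at most
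$m=\deg b+\deg c$, and this number does not depend on $a$. So a representative $y$
of $\beta(b,c)$ satisfies $yA\subset A+F_m\hK$.

By Lemma \ref{hartogs}, $y$ generates a finite-dimensional submodule of $K/A$. But
for every maximal ideal $\mathfrak{m}$ one has
\[
\operatorname{Hom}_A(A/\mathfrak{m},K/A)=\operatorname{Ext}^1_A(A/\mathfrak{m},A)=0
\]
by the hypothesis on the depth. The submodule is therefore zero, and $y\in A$. Thus
$T_k=0$ for all $k$, and Lemma \ref{difference} applies. The last assertion is
standard, by Serre's criterion in the normal case \cite{Ma}.
\end{proof}

The hypothesis on the depth cannot be omitted. Let $A\subset\C[p,q]$ be spanned by
all monomials except $p$, with the usual degree, and let $e_1=q$. For any
$h=O(x_1^2)$ in $\C[[x_1]]$, the series $\sum x_je_j+h(x_1)p$ is a potential.
Indeed it has $P_1=q+h'(x_1)p$, and the $P_j$ with $j\geq2$ are all the monomials
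of degree at least two. For $h\neq0$ it does not lie in $A[[x]]$, so the deformation
is not trivial.

\section{Special and nonspecial curves.}

Let now $A$ be normal and $d=1$. Then $A$ is the ring of meromorphic functions on a
compact Riemann surface of genus $g$ with poles at punctures
$\infty_1,\ldots,\infty_N$. These are the poles of $u=u_1$, and we denote their
orders by $r_1,\ldots,r_N$. The ring $\hK=\hL\otimes_LK$ is the product of the $N$
fields of Laurent series at the punctures.

The degree is given by
\[
\deg y=\max_s\ \frac{\nu}{r_s}\,(\mbox{order of the pole of $y$ at }\infty_s).
\]
Indeed both sides define norms on a finite-dimensional vector space over the
complete field $\hL$, so they differ by a bounded amount. Both are multiplied by $n$
when $y$ is replaced by $y^n$, so they are equal. Hence $F_n\hK$ consists of the
series with poles bounded by the divisor
$D_n=\sum_s\lfloor nr_s/\nu\rfloor\infty_s$.

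Let $\Omega$ be the module of differentials of $A$. For any integer $k$, let
$\Omega^k$ be the module of $k$-differentials regular away from the punctures. Write
$\Res$ for the sum of the residues at the punctures, each taken as the coefficient
of $dz/z$ with $1/z$ a local coordinate. Let $I_n$ be the space of holomorphic
differentials on the compact surface that vanish on $D_n$. We use two forms of Serre
duality \cite[Ch.~II]{Se}.
\begin{itemize}
\item For $n\geq0$, an element $y\in\hK$ lies in $A+F_n\hK$ if and only if
$\Res y\omega=0$ for all $\omega\in I_n$.
\item An element $\xi\in\Omega^{1-k}\otimes_A\hK$ lies in $\Omega^{1-k}$ if and only
if $\Res\xi\omega=0$ for all $\omega\in\Omega^k$.
\end{itemize}

Consider the finite-dimensional space of quadratic differentials
\[
Q=\operatorname{span}\{\omega\,da:\ a\in F_nA,\ \omega\in I_n,\ n\geq1\}.
\]
We call $A$ \textit{nonspecial} if $Q=0$. This is equivalent to $I_{w_1}=0$: the
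first divisor $D_n$ that carries a nonconstant function is nonspecial. All curves of
genus zero and one are nonspecial. A curve with one puncture is nonspecial exactly
when the puncture is not a Weierstrass point, since Riemann--Roch gives
$\dim I_{w_1}=g+1-w_1$ for the filtration by the order of the pole. If $Q\neq0$, we
call $A$ \textit{special} and denote by $Z$ the divisor of common zeros of $Q$ away
from the punctures.

\begin{Theorem}
(a) If $A$ is nonspecial, then
\[
T_k=(\Omega^{-k-1}\otimes_A\hK)/\Omega^{-k-1},
\]
which is infinite-dimensional. The central system is unobstructed, and the
equivalence classes of deformations are in bijection with $\prod_{k\geq1}T_k$.

(b) If $A$ is special, then $\dim T_k=\deg Z$ for all $k\geq1$, with one exception:
$\dim T_1=\deg Z+2g+N-1$ when $\dim Q=1$. In particular $A$ is rigid if $Z=0$ and
$\dim Q\geq2$.
\end{Theorem}

\begin{proof}
The module $\Omega$ is projective of rank one. So every multiderivation
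$A^{k+1}\to\hK/A$ has the form $\beta\,da_0\cdots da_k$, where
$\beta\in\Omega^{-k-1}\otimes_A\hK$ is determined modulo $\Omega^{-k-1}$. By the
first duality statement, it belongs to $T_k$ if and only if
\begin{equation}\label{residues}
\Res(\beta q\,da_1\cdots da_k)=0\qquad\mbox{for all }q\in Q,\ a_1,\ldots,a_k\in A .
\end{equation}

(a) Condition (\ref{residues}) is empty, which gives the formula for $T_k$. Moreover
$\hK=A+F_{w_1}\hK$. Applying $1-\pi$ we get $A_-\subset F_{w_1}\hK$. Hence every
$\sigma=O(x^2)$ with coefficients in $A_-$ and free of $x_0$ gives an admissible
series.

For such a series define $C$ by (\ref{CH}). Then $C$ is of the kind considered in
Sec.3, and $E\in A_-[[x]]$. Suppose that $E=O(x^k)$, with leading part $\mu$. The
left side of (\ref{id1}) is $O(x^k)$, so its part of order $k$ lies in $A[[x]]$, by
the remark following (\ref{id2}). In the same way, the part of order $k-1$ of the
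left side of (\ref{id2}) lies in $A[[x]]$. Therefore $\mu$ satisfies (\ref{lin1}) and
(\ref{lin2}) in the module $M=\hK/A$.

By Lemma \ref{linear}(a), equation (\ref{homological}) can be solved in $M$. Its
solutions form an affine space over $T_k$, and we represent them with coefficients
in $A_-$. Adding a term $\Phi$ of order $k+1$ to $\sigma$ changes $C$ only from order
$k$ on. The part of order $k$ of the new defect lies in $A_-[[x]]$ and is congruent to
$\mu-\partial_{\langle a,b\rangle}\Phi$ modulo $A[[x]]$. It vanishes exactly when
$\Phi$ is one of these solutions.

Starting from $\sigma=0$ and $k=1$, every approximate solution can thus be
continued, and the choices at step $k$ form an affine space over $T_k$. Fixing an
origin in each of these affine spaces gives the bijection.

(b) Let $k\geq2$. The identity
\[
2a\,db\,dc=d(ab)\,dc+d(ac)\,db-da\,d(bc)
\]
shows that the products $da_1\cdots da_k$ span $\Omega^k$ over $\C$. By the second
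duality statement, (\ref{residues}) means that $\beta q\in\Omega^{1-k}$ for all
$q\in Q$. This says that $\beta$ is meromorphic, with poles bounded by $Z$ away from
the punctures. Modulo $\Omega^{-k-1}$ such $\beta$ form a space of dimension $\deg Z$.

Let $k=1$, and put $y_q=\beta q\in\hK$. Integrating by parts, we see that
(\ref{residues}) means $dy_q\in\Omega$ for all $q\in Q$. Suppose that $q,q'\in Q$ are
independent. Then $\rho=q'/q$ is not constant and $y_{q'}=\rho y_q$, so that
\[
y_q=\frac{dy_{q'}-\rho\,dy_q}{d\rho}\in K .
\]
A meromorphic function whose differential lies in $\Omega$ belongs to $A$. If
$\dim Q\geq2$, the condition is therefore $\beta q\in A$ for all $q\in Q$, and the
dimension is again $\deg Z$.

If $Q=\C q$, then $T_1\cong Y/q\Omega^{-2}$, where $Y=\{y\in\hK:dy\in\Omega\}$. The
ideal $q\Omega^{-2}$ has codimension $\deg Z$ in $A$. The differentials without
residues, modulo exact ones, contribute $2g$ to $\dim Y/A$, and the constants of
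integration at the punctures contribute $N-1$.
\end{proof}

Three examples show the range of the theorem. For $A=\C[z]$ each $T_k$ is a copy of
$z^{-1}\C[[z^{-1}]]$. Their product is the familiar space of initial data
$\sigma(x_1,0,0,\ldots)$ of the dKP hierarchy. Part (a) provides a hierarchy of the
same size for every curve with a non-Weierstrass puncture.

For a hyperelliptic curve $\zeta^2=\lambda^{2g+1}+\cdots$ with $g\geq2$, the space
$Q$ contains $d\lambda^2/\zeta$ and consists of multiples of it by polynomials in
$\lambda$. Hence $\deg Z=2g+1$. This is the number of Riemann invariants of the
hyperelliptic systems of \cite{KK,KO3}.

Finally take a smooth $(n,s)$-curve
\[
f=\zeta^n-\lambda^s+(\mbox{terms of lower weight})=0,
\]
where $3\leq n<s$ are coprime, $\deg\lambda=n$ and $\deg\zeta=s$. The differential
$\omega=d\lambda/f_\zeta$ has no finite zeros. At infinity it vanishes to order
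$2g-2=ns-n-s-1\geq s$. So $Q$ contains $\omega\,d\lambda$ and $\omega\,d\zeta$, which
are independent and have no common finite zero. Therefore \textit{every smooth
$(n,s)$-curve with $n\geq3$ is rigid}.

\section{The tau function.}

In \cite{KM1} the tau function comes from the relations $mH_m^j=jH_j^m$. We keep the
notation of Sec.6 and introduce the skew form $(y|y')=\Res y\,dy'$ on $\hK$. For
$A=\C[z]$ those relations read $(P_j|P_m)=0$. The use of this form to produce a tau
function is well known \cite{Kr,KS}. We have to check that the isotropy follows from
the central system.

\begin{Theorem}
Let $A$ be the ring of a smooth curve, special or not, and let
$S=\sum x_je_j+\sigma$ be a normalized potential. Then $(P_i|P_j)=0$, and there is
$\mathcal{F}\in R$ such that
\begin{equation}\label{tau}
-\partial_j\mathcal{F}=(\sigma|e_j)+\tfrac12(\sigma|\partial_j\sigma).
\end{equation}
The deformation is determined by $\mathcal{F}$ and $2g+N-1$ scalar components of
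$\sigma$.
\end{Theorem}

\begin{proof}
The two-form $\kappa(a,b)=(\partial_aS|\partial_bS)$ is closed, by the symmetry of
the Hessian. It vanishes at $x=0$, by the residue theorem. Suppose that it is not
zero, and let $\kappa_k$ be its part of lowest order.

The cyclic sum of $(P_iP_j|P_m)$ is the residue of an exact differential, and so it
vanishes. By (\ref{table}) it follows that
$\kappa_k(a,bc)=\kappa_k(ab,c)+\kappa_k(ac,b)$. Hence $\kappa_k(a,b)=\ell(a\,db)$
for a linear map $\ell$ on $\Omega$, which vanishes on $dA$ because
$\kappa(1,b)=0$. After $k-1$ suitable differentiations we may assume that $\ell$ is
nonzero and linear in $x$. The functionals $\ell_a=\partial_a\ell$ on the
finite-dimensional space $\Omega/dA$ satisfy the closedness condition
\[
\ell_a(b\,dc)+\ell_b(c\,da)+\ell_c(a\,db)=0 .
\]
The subspace $A_0=\{b:\ell_b=0\}$ has finite codimension in $A$, and
$\ell_a(b\,dc)=0$ for $b,c\in A_0$. Fix $a$. For $c\in A_0$, the functional
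$b\mapsto\ell_a(b\,dc)$ belongs to the finite-dimensional space $(A/A_0)^*$. It is
therefore zero for some nonconstant $c\in A_0$. But $\Omega=A\,dc+dA$, since an
exact differential can have any prescribed finite jets at the zeros of $dc$. So
$\ell_a=0$ for every $a$, a contradiction. Thus $\kappa=0$.

If $\eta_j$ is the right side of (\ref{tau}), then
$\partial_i\eta_j-\partial_j\eta_i=(P_i|P_j)-(e_i|e_j)=0$. This gives $\mathcal{F}$.

The elements of $A_-$ orthogonal to $A$ form the space $A_-\cap Y$, of dimension
$2g+N-1$. Choose as many linear functionals on $A_-$ which are independent on this
space. At order $k$ the quadratic term of (\ref{tau}) involves only the terms of
$\sigma$ of order less than $k$. So $\mathcal{F}$ and the values of these functionals
on $\sigma$ determine $\sigma$ order by order.
\end{proof}

For $g=0$ and $N=1$ no further function is needed, and the quadratic term of
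(\ref{tau}) vanishes for the choice of $A_-$ made in Sec.4. One finds
$H_m^j=-\frac1m\partial_j\partial_m\mathcal{F}$, and (\ref{algebraic}) becomes the
system of Hirota equations obtained in \cite{KM1}.

\section{Final remarks.}

The reduction of the central system to conservation laws requires only hypothesis
(H). A rich supply of solutions is much rarer: for a normal algebra it requires
dimension one and a nonspecial divisor at infinity.

Three limits of these results should be kept in mind. First, they concern formal
power series. They apply to the Taylor series of smooth or analytic solutions, but
we have not studied convergence. Second, for a special curve with $Z\neq0$ the
spaces $T_k$ bound the deformations from above, and we have not decided when all
their elements can be continued. Third, rigidity refers to the complete central
system, with one time for each element of the basis. Subsystems with finitely many
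Hamiltonians, such as those of \cite{KO1}, may have nontrivial solutions on
varieties that are rigid in our sense.

\section{Appendix A.}

We construct $\hK$ and prove an estimate needed in Appendix B. Put $G=\gr A$, and
let a bar denote the leading term.

The Rees algebra $\bigoplus_nF_nA\,t^n$ is a finitely generated domain of dimension
$d+1$, and $G$ is its quotient by $t$. So all components of $G$ have dimension $d$.
By Noether normalization, $G$ is finite over a polynomial ring
$\bar B=\C[\bar u_1,\ldots,\bar u_d]$, with $\bar u_i$ homogeneous of a common degree
$\nu$. Lift them to $u_i\in A$. Then $A$ is finite over $B=\C[u_1,\ldots,u_d]$, and
$\gr B=\bar B$.

Every minimal prime of $G$ meets $\bar B$ in zero, for reasons of dimension. Since
$G$ is reduced, it is torsion-free over $\bar B$. Hence $\deg ba=\deg b+\deg a$ for
$b\in B$ and $a\in A$. Every element of $K$ has the form $a/b$, and we set
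$\deg(a/b)=\deg a-\deg b$. Then $\gr K$ is obtained from $G$ by inverting the nonzero
homogeneous elements of $\bar B$. It is reduced, which gives $\deg y^n=n\deg y$.

All nonzero homogeneous elements of $\gr L$ are invertible. So $\gr K$ has a finite
homogeneous basis $\bar\varepsilon_1,\ldots,\bar\varepsilon_r$ over $\gr L$, where
$r$ is the rank of $G$ over $\bar B$. Lifts $\varepsilon_s\in K$ satisfy
\begin{equation}\label{orthogonal}
\deg\sum_sb_s\varepsilon_s=\max_s(\deg b_s+\deg\varepsilon_s),\qquad b_s\in L .
\end{equation}
In particular $r\leq[K:L]$. On the other hand $\dim F_nA/\dim F_nB$ tends to $r$,
and $A$ contains $[K:L]$ elements independent over $B$. Hence $r=[K:L]$. It follows
that $K=\bigoplus L\varepsilon_s$, and that
$\hK=\bigoplus\hL\varepsilon_s=\hL\otimes_LK$. Formula (\ref{orthogonal}) extends to
$b_s\in\hL$. It shows that an $\hL$-linear map $\hK\to\hL$, such as the trace, raises
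degrees by a bounded amount.

\begin{Lemma}\label{estimate}
Fix integers $n\geq1$ and $m$. Let $\chi:A\to\hK$ be a linear map such that
\[
\deg\big(\chi(ab)-a\chi(b)-b\chi(a)\big)\leq\deg a+\deg b+m,
\qquad \deg\chi(u_i^n)\leq n\nu+m
\]
for all $a,b$ and $i$. Then $\deg\chi(a)\leq\deg a+m$ for all $a$.
\end{Lemma}

\begin{proof}
Choose finitely many elements of $A$ whose leading terms generate $G$. Each $F_lA$
is spanned by monomials in them of total weight at most $l$. By the first inequality
and induction on the length of a monomial, the number
$t=\sup_a(\deg\chi(a)-\deg a)$ is less than $+\infty$.

Suppose that $t>m$. Then $\chi$ induces a nonzero derivation $G\to\gr K$ of degree
$t$. This derivation annihilates $\bar u_i^n$, and hence $\bar u_i$, which is
invertible in $\gr K$. Let $\bar L$ be the field of fractions of $\bar B$. Our
derivation extends to an $\bar L$-linear derivation of
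$\bar L\otimes_{\bar B}G\supset\gr K$. This algebra is reduced and finite over a
field of characteristic zero, so it is a product of separable extensions. It has no
nonzero $\bar L$-linear derivation, a contradiction.
\end{proof}

\section{Appendix B.}

Here we prove Lemma \ref{linear}.

\medskip
\textit{Part (a).} Let $A'=K$ if $M$ is a $K$-vector space, and $A'=A$ otherwise. In
both cases $M$ is an $A'$-module and $A'$ is formally smooth over $\C$ \cite{Ma}.

By (\ref{lin1}), each coefficient $\mu_0$ of the series $\mu$ defines a commutative
associative product
\[
(a,v)(b,v')=(ab,\ av'+bv+\mu_0(a,b))
\]
on $A\oplus M$. This is an extension of $A$ by an ideal of square zero. If $A'=K$,
it localizes to an extension of $K$ by the same module $M$. By formal smoothness the
extension splits. Thus there is a linear map $\psi:A\to M[[x]]$, homogeneous of order
$k$, with
\[
\mu(a,b)=\psi(ab)-a\psi(b)-b\psi(a).
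\]
Extend $\psi$ to $A'\otimes_\C A$ by $A'$-linearity, so that
$\mu(a,b)=\psi(\langle a,b\rangle)$. For $\xi,\xi_1,\ldots,\xi_k\in A'\otimes_\C A$
put
\[
\psi(\xi_1,\ldots,\xi_k\,|\,\xi)=\partial_{\xi_1}\cdots\partial_{\xi_k}\psi(\xi).
\]

Let $W$ be the $A'$-submodule of $A'\otimes_\C A$ generated by the
$\langle a,b\rangle$. The quotient by $W$ is the module of differentials of $A'$,
which is projective. Hence $A'\otimes_\C A=W\oplus U$ for some submodule $U$.
Condition (\ref{lin2}) says that
\begin{equation}\label{symmetry}
\psi(w,\xi_2,\ldots,\xi_k\,|\,w')=\psi(w',\xi_2,\ldots,\xi_k\,|\,w)
\qquad\mbox{for }w,w'\in W .
\end{equation}
Define a symmetric $A'$-multilinear form $\Phi$ of $k+1$ arguments on $W\oplus U$ as
follows. It vanishes when all arguments are in $U$. For $0\leq r\leq k$, $w_i\in W$
and $v_i\in U$, set
\[
\Phi(w_0,\ldots,w_r,v_{r+1},\ldots,v_k)=
\psi(w_1,\ldots,w_r,v_{r+1},\ldots,v_k\,|\,w_0).
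\]
The right side is symmetric in the $v_i$, and by (\ref{symmetry}) also in the $w_i$.
So $\Phi$ is well defined, and
$\Phi(w,\xi_1,\ldots,\xi_k)=\psi(\xi_1,\ldots,\xi_k\,|\,w)$ for all $w\in W$. Its
restriction to $1\otimes A$ solves (\ref{homological}). Any solution satisfies
$\partial_0\Phi=-\partial_{\langle1,1\rangle}\Phi=-\mu(1,1)=0$.

\medskip
\textit{Part (b).} Let $\Phi$ be a solution given by part (a), extended
$K$-multilinearly to $K\otimes_\C A$. We identify $a$ with $1\otimes a$. We shall
construct a symmetric multiderivation $\beta$ such that $\Phi-\beta$ obeys the degree
bound. The limit used for this purpose is in the spirit of the classical recovery of
a Lax function from roots of the higher Hamiltonians.

For $n\geq1$ let $D_i^{(n)}$ be the derivation of $K$ with
$D_i^{(n)}u_j^n=\delta_{ij}$. Lemma \ref{estimate}, with $m=-n\nu$, gives
\begin{equation}\label{small}
\deg D_i^{(n)}a\leq\deg a-n\nu .
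\end{equation}
The map
\[
\theta_n:A\to K\otimes_\C A,\qquad
\theta_na=\sum_i\big(D_i^{(n)}a\big)\otimes u_i^n,
\]
is a derivation, and $\theta_nu_i^n=u_i^n$. Fix $c_1,\ldots,c_k\in A$ and put
$\chi(a)=\Phi(a-\theta_na,c_1,\ldots,c_k)$. Then $\chi(u_i^n)=0$, and
\[
\chi(ab)-a\chi(b)-b\chi(a)=\partial_{c_1}\cdots\partial_{c_k}\mu(a,b).
\]
Lemma \ref{estimate}, with $m=0$, gives
\begin{equation}\label{tame}
\deg\Phi(a-\theta_na,c_1,\ldots,c_k)\leq\deg a
\end{equation}
for all $n$ and all $c_1,\ldots,c_k\in A$.

Fix nonzero $a_0,\ldots,a_k$, and put $\Delta=\sum\deg a_s$. Consider a value of
$\Phi$ whose arguments are as follows: one is $a_s-\theta_{n'}a_s$ for some $n'$,
another is $\theta_{n''}a_t$ with $n''\geq n$, and each remaining one is either $a_r$
or its image under some $\theta$. Expanding by multilinearity and using (\ref{small})
and (\ref{tame}), we find that
\begin{equation}\label{mixed}
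\mbox{every such value has degree at most }\Delta-n\nu .
\end{equation}

Put $\beta_n=\Phi(\theta_na_0,\ldots,\theta_na_k)$. For $n'\geq n$, write
$\beta_{n'}-\beta_n$ as a telescoping sum, changing one argument at a time by
\[
\theta_{n'}a_s-\theta_na_s=(a_s-\theta_na_s)-(a_s-\theta_{n'}a_s).
\]
Since $k\geq1$, each term is of the kind covered by (\ref{mixed}). So the $\beta_n$
converge in $\hK$. Each $\beta_n$ is a symmetric multiderivation as a function of
$a_0,\ldots,a_k$, and the same holds for the limit $\beta$.

A second telescoping sum, in the last $k$ arguments, shows that
$\Phi(\theta_na_0,a_1,\ldots,a_k)-\beta_n$ has degree at most $\Delta-n\nu$.
Therefore
\[
(\Phi-\beta)(a_0,\ldots,a_k)=\lim_{n\to\infty}\Phi(a_0-\theta_na_0,a_1,\ldots,a_k).
\]
By (\ref{tame}) this has degree at most $\deg a_0$. So $\Phi-\beta$ is the required
solution.

For uniqueness, let $\beta$ be a symmetric multiderivation with values in $\hK$ which
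obeys the degree bound. The element
\[
\beta(u_i^n,a_1,\ldots,a_k)=nu_i^{n-1}\beta(u_i,a_1,\ldots,a_k)
\]
has degree at most $\deg a_1$ for every $n$. This forces
$\beta(u_i,a_1,\ldots,a_k)=0$. Since $K$ is algebraic over $L$, a derivation
$A\to\hK$ which annihilates all the $u_i$ is zero. Hence $\beta=0$.
\hfill$\square$

\end{document}
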